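\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[A maximum principle and extension of psh functions]
{A maximum principle and extension of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chen-Wu-Wang theorem on extension of
plurisubharmonic functions across a closed complete pluripolar set. One
application of Stokes' formula in $\C^2$ replaces all $L^2$ theory. The
same proof gives the stronger statement conjectured by these authors.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Thullen type says that a singularity which is removable
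somewhere is removable everywhere. For plurisubharmonic (psh) functions
defined outside a hypersurface, such a theorem was obtained by Siu
\cite{Siu} from H\"ormander's $L^2$ estimates. Harvey-Polking \cite{HP}
proved it by more elementary means, assuming removability only on a
nonpluripolar family of transversal discs. The subject of this paper is the
main theorem of Chen-Wu-Wang, in which the singular set need not be analytic.

Let $\D_r\subset\C$ be the disc with center $0$ and radius $r$, and let
$\D=\D_1$. Points of $\C^n\times\C$, $n\ge1$, are written as $(z,w)$, and
$E_z=\{w:(z,w)\in E\}$ denotes the slice of a set $E$.

\begin{theorem}[cf. \cite{CWW}, Theorem 1.2]\label{th:CWW}
Let $0<r<1$, let $E\subset\D^n\times\D_r$ be closed and complete pluripolar
in $\D^{n+1}$, and let $\varphi\in PSH(\D^{n+1}\setminus E)$. If
$\varphi(z,\cdot)$ is locally bounded above near $E_z$ for all $z$ in a set
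$A\subset\D^n$ of positive Lebesgue measure, then $\varphi$ has a psh
extension to $\D^{n+1}$.
\end{theorem}

The proof in \cite{CWW}, the only earlier one known to us, first establishes
an Ohsawa-Takegoshi type theorem on bounded complete K\"ahler domains. It
applies this theorem on $\D^{n+1}\setminus E$, and extends the resulting
holomorphic functions by means of the $L^2$ removability of polar sets.
Xieping Wang \cite{Wang1,Wang2} adapted the method to show that compact
complete pluripolar sets are removable in dimension $\ge2$. Recently,
Chen-Yang \cite{CY} showed that if $E$ is closed and pluripolar in a bounded
pseudoconvex domain $\Omega$, then psh functions on $\Omega\setminus E$
extend to the envelope of holomorphy of $\Omega\setminus E$. None of these
results is used below.

Our argument needs neither the completeness of $E$ nor the measure of $A$.
It therefore proves the following statement, which is Conjecture 4.1 of
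\cite{CWW}. Since pluripolar sets have measure zero, it contains
Theorem \ref{th:CWW}.

\begin{theorem}\label{th:main}
Let $0<r<1$, let $E\subset\D^n\times\D_r$ be closed and pluripolar in
$\D^{n+1}$, and let $\varphi\in PSH(\D^{n+1}\setminus E)$. If
$\varphi(z,\cdot)$ is locally bounded above near $E_z$ for all $z$ in a
nonpluripolar set $A\subset\D^n$, then $\varphi$ has a psh extension to
$\D^{n+1}$.
\end{theorem}

The difficulty is that nothing is known about the growth of $\varphi$ near
$E$. We avoid estimating this growth. Instead, we take a psh function $\rho$
with poles on $E$ and maximize it over the slices of the set where
$\varphi\ge0$. Throughout the paper, psh and subharmonic functions may be
identically $-\infty$, and $\sup\emptyset=-\infty$.

\begin{theorem}\label{th:max}
Let $E$ be closed in $\D^{n+1}$, let $\varphi\in PSH(\D^{n+1}\setminus E)$,
and let $\rho\in PSH(\D^{n+1})$ be equal to $-\infty$ on $E$. Let $0<s<1$,
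and suppose that $S:=E\cup\{\varphi\ge0\}$ does not meet
$\D^n_s\times\partial\D_s$. Then
$$
F(z):=\sup\{\rho(z,w):\ (z,w)\in S,\ |w|\le s\}
$$
is psh on $\D^n_s$.
\end{theorem}

In the situation of Theorem \ref{th:main}, after subtracting a constant from
$\varphi$, we shall see that $F=-\infty$ on $A\cap\D_s^n$. This forces
$F\equiv-\infty$, so that $\varphi<0$ almost everywhere on $\D_s^{n+1}$.
The hypothesis on $A$ is sharp (see Proposition \ref{pr:sharp}).

Theorem \ref{th:max} is modelled on the theory of analytic multifunctions of
Oka and S{\l}odkowski \cite{Slod81}, where the maximum of a psh function
over the slices of a pseudoconcave set is shown to be subharmonic. Our set
$S$ need not be pseudoconcave at points of $E$. The observation made here is
that these points do no harm, because $\rho=-\infty$ there. We give a direct
proof.

\section{Pluripolar sets and a maximum principle for two functions}

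Besides elementary properties of psh functions, we use two classical facts.

\begin{enumerate}
\item[(a)] (Josefson \cite{Josefson}; see also \cite{Klimek}, \S4.7.) Every
pluripolar set in $\C^m$ lies in $\rho^{-1}(-\infty)$ for some
$\rho\in PSH(\C^m)$, $\rho\not\equiv-\infty$. Consequently, countable unions
of pluripolar sets are pluripolar.
\item[(b)] (Lelong; see \cite{Demailly}, Chapter I, Theorem 5.24.) If $E$ is
closed and pluripolar in a domain $\Omega\subset\C^m$, then every psh
function on $\Omega\setminus E$ which is locally bounded above near $E$ has a
psh extension to $\Omega$.
\end{enumerate}

The proof in \cite{CWW} also starts from (b) and from a global psh function
with poles on $E$. For Theorem \ref{th:CWW} alone, that function may be used
in place of (a).

The next lemma is known: the minimum of two psh functions is
$1$-plurisubharmonic (S{\l}odkowski \cite{Slod84}), and such functions
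satisfy a maximum principle in $\C^2$ (Hunt-Murray \cite{HM}). We prove it by
an integration by parts familiar from the theory of the complex
Monge-Amp\`ere operator.

\begin{lemma}\label{le:two}
Let $U\subset\C^2$ be open and $u,v\in PSH(U)$. If the set
$K=\{u\ge0\}\cap\{v\ge0\}$ is compact, then it is empty.
\end{lemma}

\begin{proof}
Suppose $p\in K$, and take an open set $V$ with $K\subset V\subset\subset U$.
By mollifying $\max(u,-1)$ and $\max(v,-1)$ and adding $(1+|x|^2)/j$, we get
smooth strictly psh functions $u_j,v_j$ near $\overline V$ which decrease to
$\max(u,-1)$, $\max(v,-1)$ and are positive at $p$. The compact sets
$$
K_j=\overline V\cap\{u_j\ge0\}\cap\{v_j\ge0\}
$$
decrease to $K$, so we may fix $j$ with $K_j\cap\partial V=\emptyset$.

Let $\chi$ be a smooth convex function on ${\mathbb R}$ with $\chi=0$ on
$(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Then $f=\chi\circ u_j$ and
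$g=\chi\circ v_j$ are smooth and psh on $V$, and strictly psh near $p$. Hence
$i\partial\bar\partial f\wedge i\partial\bar\partial g$ is nonnegative on $V$
and positive near $p$. On the other hand, the form
$\bar\partial f\wedge\partial\bar\partial g$ vanishes outside the compact
subset $K_j$ of $V$. Stokes' formula gives the contradiction
$$
0<\int_V i\partial\bar\partial f\wedge i\partial\bar\partial g
=\int_V d\left(i\bar\partial f\wedge i\partial\bar\partial g\right)=0.
$$
\end{proof}

\section{Proof of Theorem \ref{th:max}}

The set $S$ is closed in $\D^{n+1}$, since its complement $\{\varphi<0\}$ is
open. Thus $F(z)$ is the supremum of an upper semicontinuous function over a
compact set, and it is attained unless that set is empty. It follows that
$F<+\infty$, and that for real $c$ the set $\{F\ge c\}$ is the projection of
$$
S\cap\{\rho\ge c\}\cap(\D^n_s\times\overline{\D}_s).
$$
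This projection is closed in $\D_s^n$, because $\overline{\D}_s$ is compact.
So $F$ is upper semicontinuous.

Let $\ell:\C\to\C^n$ be a complex affine map with
$\ell(\overline{\D})\subset\D_s^n$, and let $h$ be the real part of a
holomorphic polynomial on $\C$ with $F\circ\ell<h$ on $\partial\D$. By the
usual characterization of subharmonic functions (\cite{Hormander},
Theorem 1.6.3), we only have to show that $F\circ\ell\le h$ on $\D$. Consider
the compact set
$$
K=\left\{(\zeta,w)\in\overline{\D}\times\overline{\D}_s:\
(\ell(\zeta),w)\in S,\ \ \rho(\ell(\zeta),w)\ge h(\zeta)\right\}.
$$
Every $(\zeta,w)\in K$ satisfies
\begin{itemize}
\item $|\zeta|<1$, because $F\circ\ell<h$ on $\partial\D$;
\item $|w|<s$, because $S$ does not meet $\D_s^n\times\partial\D_s$;
\item $(\ell(\zeta),w)\notin E$, because $\rho=-\infty$ on $E$.
\end{itemize}
Therefore $K$ lies in the open set
$$
U=\{(\zeta,w)\in\D\times\D_s:\ (\ell(\zeta),w)\notin E\},
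$$
and $K=\{u\ge0\}\cap\{v\ge0\}$ for the psh functions
$$
u(\zeta,w)=\varphi(\ell(\zeta),w),\qquad
v(\zeta,w)=\rho(\ell(\zeta),w)-h(\zeta)
$$
on $U$. By Lemma \ref{le:two}, $K$ is empty. Hence $F\circ\ell\le h$ on $\D$.
\qed

\section{Proof of Theorem \ref{th:main}}

By (a), there is $\rho\in PSH(\D^{n+1})$, $\rho\not\equiv-\infty$, with
$\rho=-\infty$ on $E$, and $A\cap\D_s^n$ is nonpluripolar for all
$s\in(r,1)$ close to $1$. By (b), it is enough to bound $\varphi$ from above
on $\D_s^{n+1}\setminus E$ for each such $s$. The compact set
$\overline{\D}{}^n_s\times\partial\D_s$ does not meet $E$, so after
subtracting constants we may assume
\begin{equation}\label{eq:norm}
\varphi\le-1\quad\text{and}\quad\rho\le0
\qquad\text{on }\ \D_s^n\times\partial\D_s.
\end{equation}
Then the function $F$ of Theorem \ref{th:max} is psh on $\D_s^n$.

Let $z\in A\cap\D_s^n$ and $\varepsilon>0$. Extend
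$\varphi(z,\cdot)+\varepsilon\rho(z,\cdot)$ to $\D$ by giving it the value
$-\infty$ on $E_z$. The extension is upper semicontinuous, since
$\varphi(z,\cdot)$ is locally bounded above near $E_z$ and $\rho(z,\cdot)$
tends to $-\infty$ at each point of $E_z$. It is subharmonic off $E_z$ and
trivially satisfies the sub-mean value inequality at points of $E_z$, so it
is subharmonic on $\D$. By \eqref{eq:norm} and the maximum principle,
$$
\varphi(z,w)+\varepsilon\rho(z,w)\le-1,
\qquad w\in\overline{\D}_s\setminus E_z.
$$
Letting $\varepsilon\to0$, we see that $\varphi(z,w)\le-1$, and so
$(z,w)\notin S$, whenever $|w|\le s$ and $\rho(z,w)>-\infty$. In other words,
$F(z)=-\infty$.

Since $A\cap\D_s^n$ is nonpluripolar, $F\equiv-\infty$ on $\D_s^n$. This means
that $\varphi<0$ on $\D_s^{n+1}$ outside the set $\rho^{-1}(-\infty)$, which
has measure zero. The sub-mean value inequality on small balls now gives
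$\varphi\le0$ on all of $\D_s^{n+1}\setminus E$. \qed

\section{Sets $A$ for which the conclusion of Theorem \ref{th:main} fails}

No pluripolar family of slices is sufficient, even when $E$ is a hyperplane.

\begin{proposition}\label{pr:sharp}
Let $A\subset\D^n$ be pluripolar and $E=\D^n\times\{0\}$. Then there is
$\varphi\in PSH(\D^{n+1}\setminus E)$ which vanishes on
$A\times(\D\setminus\{0\})$ and has no psh extension to $\D^{n+1}$.
\end{proposition}

\begin{proof}
By (a), there is $\psi\in PSH(\D^n)$, $\psi\not\equiv-\infty$, with
$\psi=-\infty$ on $A$. The function
$$
\varphi(z,w)=\max\{\psi(z)-\log|w|,\,0\}
$$
is psh off $E$ and vanishes for $z\in A$. Whenever $\psi(z)>-\infty$, it
tends to $+\infty$ as $w\to0$.
\end{proof}

\end{document}
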